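# A short variational proof of the Bedulli–Vezzoni formulas for the Ricci tensor of an SU(3)-structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedulli and Vezzoni expressed the Ricci tensor of an arbitrary SU(3)-structure through its torsion forms, obtaining the trace-free part by computer algebra. We give a complete proof by hand. The scalar curvature is read off from the structure equations of a complex coframe; up to a divergence it is a sum of four quadratic terms. Differentiating these terms, first with the complex volume form fixed and then with the 2-form fixed, gives the two components of the trace-free Ricci tensor.

## 1. The theorem

Let $M$ be a 6-manifold, not necessarily compact, with an SU(3)-structure. Locally there is an orthonormal coframe $e^1,\dots,e^6$ such that, with $\theta_a=e^{2a-1}+ie^{2a}$, the structure forms are
$$\kappa=\tfrac i2\,\theta_a\wedge\bar\theta_a,\qquad \Psi=\Omega+i\hat\Omega=\theta_1\wedge\theta_2\wedge\theta_3 .$$

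Repeated indices are summed, and 6-forms are identified with functions using $\mathrm{vol}=\kappa^3/6$. The almost complex structure $J$ acts on $(p,q)$-forms as $i^{p-q}$, so $\hat\Omega=J\Omega=*\Omega$. We put $d^*=-{*d*}$ and $\bigstar=J*$. The monomials in the $e^i$ are orthonormal, and on complex forms $\langle\,,\rangle$ is the real part of the Hermitian product. On 2-tensors, $\langle A,B\rangle=A_{ij}B_{ij}$.

Let $\Lambda^2_8$ and $\Lambda^3_{12}$ be the real primitive forms of types $(1,1)$ and $(2,1)+(1,2)$. Let $E_1$ and $E_2$ be the orthogonal projections onto them.

**Torsion forms.** The form $d\Psi$ has type $(3,1)+(2,2)$, and each $(3,1)$-form is $\lambda\wedge\Psi$ for a unique real 1-form $\lambda$. The type and Lefschetz decompositions therefore give
$$d\Psi=\pi_1\wedge\Psi+N,\qquad N=(w_0\kappa-w_2)\wedge\kappa,\qquad d\kappa=\zeta+\nu_1\wedge\kappa+\nu_3. \tag{1}$$
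Here $w_0=\pi_0+i\sigma_0$ is a function, $\pi_1,\nu_1$ are real 1-forms, $w_2=\pi_2+i\sigma_2$ with $\pi_2,\sigma_2\in\Lambda^2_8$, $\nu_3\in\Lambda^3_{12}$, and $\zeta$ is a combination of $\Omega$ and $\hat\Omega$. Differentiating $\Psi\wedge\kappa=0$ and using $\Omega\wedge\hat\Omega=4$ gives
$$\Psi\wedge d\kappa=N\wedge\kappa=6w_0,\qquad \zeta=\tfrac32(\pi_0\hat\Omega-\sigma_0\Omega). \tag{2}$$
Since $\pi_1\wedge\hat\Omega=J\pi_1\wedge\Omega$, these are exactly the torsion forms of [BV]; see also [CS].

Trace-free symmetric 2-tensors split as $S^2_+\oplus S^2_-$, according as they commute or anticommute with $J$. Write $\mathrm{Ric}_0=\mathrm{Ric}^++\mathrm{Ric}^-$ for the trace-free Ricci tensor. Any 2-tensor $A$ acts on forms by the derivation $A\cdot\varphi=A_{ij}\,e^i\wedge(e_j\lrcorner\,\varphi)$. There are isomorphisms (see §5)
$$\iota:S^2_+\to\Lambda^2_8,\quad \iota(h)=h(J\cdot,\cdot),\qquad\qquad \gamma:S^2_-\to\Lambda^3_{12},\quad\gamma(h)=2\,h\cdot\Omega .$$

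**Theorem** ([BV, Theorems 3.4 and 3.6]). *For every SU(3)-structure,*
$$\begin{aligned}s={}&\tfrac{15}2(\pi_0^2+\sigma_0^2)+2d^*\pi_1+2d^*\nu_1+4\langle\pi_1,\nu_1\rangle\\&-|\nu_1|^2-\tfrac12\big(|\pi_2|^2+|\sigma_2|^2+|\nu_3|^2\big),\end{aligned}\tag{3}$$
$$\mathrm{Ric}_0=\iota^{-1}(E_1\phi_1)+\gamma^{-1}(E_2\phi_2), \tag{4}$$
*where*
$$\begin{aligned}
\phi_1={}&-*(\nu_1\wedge J\nu_3)+\tfrac14*(\pi_2\wedge\pi_2+\sigma_2\wedge\sigma_2)+dJ\pi_1\\
&+\tfrac12d^*\nu_3+\tfrac12d^*(\nu_1\wedge\kappa)-\tfrac14*d(\pi_0\Omega)+\tfrac14d^*(\sigma_0\Omega),\\[4pt]
\phi_2={}&-2\sigma_0\nu_3+2\pi_0J\nu_3-4\sigma_2\wedge\nu_1-4\pi_2\wedge J\pi_1-2Jd\pi_2-2\bigstar d\sigma_2\\
&-4d{*}(\nu_1\wedge*\Omega)-2d{*}(J\pi_1\wedge\Omega)-2Jd{*}(\pi_1\wedge\Omega)\\
&+4\nu_1\wedge*(J\pi_1\wedge\Omega)-2J\nu_1\wedge*(\nu_1\wedge\Omega)-\tfrac12Q(\nu_3,\nu_3),
\end{aligned}$$
*and* $Q(\nu_3,\nu_3)=\Omega_{ijl}\,(e_j\lrcorner\, e_i\lrcorner\,\nu_3)\wedge(e_l\lrcorner\,\nu_3)$.

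This statement repairs two notational slips in the arXiv text of [BV].

* The term $*d(\pi_0\Omega)$ is printed there as $d{*}(\pi_0\Omega)$, which is a 4-form rather than a 2-form.
* In their definition $\iota(h)=h_{ip}\kappa_{pj}e^{ij}$, the sum must be taken over $i<j$. Their own example requires this. For $de^4=e^{15}$, $de^6=e^{13}$ and the other $e^i$ closed, they find $E_1\phi_1=-\frac12e^{12}+\frac16\kappa$, while $\mathrm{Ric}=\operatorname{diag}(-1,0,-\frac12,\frac12,-\frac12,\frac12)$.

## 2. Earlier proofs and what is new

The proof in [BV] follows Bryant's treatment of $G_2$-structures [Br]. It extracts the Ricci tensor from the Bianchi identity by a long index computation, and verifies (3) by expanding nine invariants in components. Formula (4) is then computed with Maple. Its shape is justified by decomposing the 252-dimensional space of second-order invariants and the symmetric square of the torsion module.

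Martín Cabrera and Swann [MS] give a short derivation of the Ricci tensor of an SU($n$)-structure in terms of the full intrinsic torsion tensor and its covariant derivative. To reach (4) from their formula, one must still convert each component into torsion forms and exterior derivatives. Niedziałomski [N] gives divergence formulas relating scalar curvatures to intrinsic torsion. A recent tensor calculus for SU($n$)-structures, with a translation into torsion forms for $n=3$, is in [FFLMS].

The idea of rewriting the Einstein–Hilbert action through structure forms and then varying it is used in the physics of flux compactifications [CCDL, LMMT, HLMM]. I borrow that idea. The identity for $d\eta$ in §4 is an analogue of the Nieh–Yan identity [NY].

**What is new** is the proof, which has two parts.

1. Formula (3) is derived directly, using one scalar contraction of the Bianchi identity.
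2. Formula (4), with all its coefficients and for arbitrary torsion, is deduced from (3). This step uses no connection.

The proof needs no covariant derivatives of torsion, no classification of invariants and no computer. I know of no earlier derivation of the full formula (4) by this route.

Besides Cartan's structure equations and Hermitian linear algebra, the only input is the classical variation formula [Be, Theorem 1.174]. For any smooth family of Riemannian metrics,
$$\dot s=-\langle\mathrm{Ric},\dot g\rangle+\operatorname{div}(\operatorname{div}\dot g-d\operatorname{tr}\dot g). \tag{5}$$

## 3. Linear algebra

For a real 1-form $\lambda$, a primitive $(1,1)$-form $\varphi$ and a primitive 3-form $\rho$, the standard formulas for the Hodge star are
$$\begin{gathered}*\lambda=-\tfrac12J\lambda\wedge\kappa^2,\qquad *(\lambda\wedge\kappa)=-J\lambda\wedge\kappa,\\ *\kappa=\tfrac12\kappa^2,\qquad *\varphi=-\varphi\wedge\kappa,\qquad *\rho=J\rho.\end{gathered} \tag{6}$$
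Write $\lambda\lrcorner$ for contraction with the metric dual of $\lambda$. Then
$$\begin{gathered}
J\lambda\wedge\Psi=(\lambda\lrcorner\Psi)\wedge\kappa=-i\lambda\wedge\Psi,\qquad *(\lambda\wedge\Psi)=i\,\lambda\lrcorner\Psi=-(J\lambda)\lrcorner\Psi,\\
\lambda\lrcorner\kappa=-J\lambda,\qquad(\lambda\lrcorner\Psi)\wedge\bar\Psi=4\lambda^{0,1}\wedge\kappa^2,\\
|\lambda\wedge\kappa|^2=|\lambda\wedge\Omega|^2=|\lambda\wedge\hat\Omega|^2=2|\lambda|^2 .
\end{gathered}\tag{7}$$
As SU(3) is transitive on unit vectors, it suffices to check (7) for $\lambda=e^1$. In that case $J\lambda=-e^2$, $\lambda\lrcorner\Psi=\theta_2\wedge\theta_3$ and $\lambda\wedge\Psi=ie^{12}\wedge\theta_2\wedge\theta_3$, and the identities follow.

From (1) and (2) we get
$$*N=2w_0\kappa+w_2,\qquad |N|^2=12|w_0|^2+|w_2|^2,\qquad |d\kappa|^2=9|w_0|^2+2|\nu_1|^2+|\nu_3|^2.$$
Thus (3) is equivalent to
$$s=2d^*(\pi_1+\nu_1)+L,\qquad L=\underbrace{4\langle\pi_1,\nu_1\rangle}_{L_1}\ \underbrace{-\ \tfrac12|d\kappa|^2}_{L_2}\ \underbrace{-\ \tfrac12|N|^2}_{L_3}\ \underbrace{+\ 18|w_0|^2}_{L_4}. \tag{8}$$

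## 4. The scalar curvature

In this section wedge signs are omitted, indices run from 1 to 3, and $\epsilon_{abc}$ is the permutation symbol. The structure equation of the Levi-Civita connection is
$$d\theta_a=-\alpha_{ab}\theta_b-\beta_{ab}\bar\theta_b,\qquad \bar\alpha_{ab}=-\alpha_{ba},\qquad \beta_{ab}=\epsilon_{abc}\tau_c, \tag{9}$$
for complex 1-forms $\alpha_{ab}$ and $\tau_c$. Define a real 1-form, a 3-form and a 2-form by
$$\mu=i\alpha_{aa},\qquad \eta=\beta_{ab}\bar\theta_a\bar\theta_b,\qquad v=-2i\,\tau_c\theta_c .$$

**Step 1: a formula for $s$.** The curvature has blocks
$$F=d\alpha+\alpha\alpha+\beta\bar\beta,\qquad G=d\beta+\alpha\beta+\beta\bar\alpha.$$
Let $Z_a$ be the $(1,0)$-frame dual to $\theta_a$. The metric dual of $\theta_a$ is $2\bar Z_a$, so
$$s=4\operatorname{Re}\big[F_{ab}(Z_a,\bar Z_b)+G_{ab}(Z_a,Z_b)\big].$$
Evaluating the Bianchi identity $F_{ab}\theta_b+G_{ab}\bar\theta_b=0$ on $(Z_a,Z_c,\bar Z_c)$ gives
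$$F_{ac}(Z_a,\bar Z_c)=F_{aa}(Z_c,\bar Z_c)+G_{ac}(Z_a,Z_c).$$
Every 2-form $\varphi$ satisfies $i\varphi\kappa^2=4\varphi(Z_c,\bar Z_c)$ and $\varphi\,\bar\theta_a\bar\theta_b\kappa=4\varphi(Z_a,Z_b)$. Hence
$$s=iF_{aa}\kappa^2+2\operatorname{Re}(G_{ab}\bar\theta_a\bar\theta_b)\,\kappa .$$
Use $\beta_{ab}\bar\beta_{ac}=\delta_{bc}\tau_p\bar\tau_p-\tau_c\bar\tau_b$, and differentiate $\eta$ by (9). This gives
$$\begin{aligned}iF_{aa}&=d\mu-2i\tau_p\bar\tau_p,\\ G_{ab}\bar\theta_a\bar\theta_b&=d\eta-2\beta_{ab}\bar\beta_{ac}\theta_c\bar\theta_b=d\eta+4i\tau_p\bar\tau_p\kappa-\tfrac12v\bar v .\end{aligned}$$
Therefore
$$s=(d\mu)\kappa^2+2(d\operatorname{Re}\eta)\kappa+6i\tau_p\bar\tau_p\kappa^2-v\bar v\kappa. \tag{10}$$

**Step 2: $\mu,\eta,v$ in terms of torsion forms.** Equation (9) and the definitions give
$$d\kappa=-\operatorname{Im}\eta,\qquad d\Psi=i\mu\Psi+v\kappa,\qquad v\bar\Psi=-2\eta\kappa. \tag{11}$$
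The form $\eta$ has type $(1,2)+(0,3)$, so it is $-2i$ times that part of $d\kappa$. Consequently
$$\operatorname{Re}\eta=J(\nu_1\kappa+\nu_3-\zeta)=*(\nu_3-\nu_1\kappa-\zeta).$$

The form $v$ has type $(2,0)+(1,1)$, and the last equation of (11) reads $v^{2,0}\bar\Psi=4i\nu_1^{0,1}\kappa^2$. By (7), $v^{2,0}=i\,\nu_1\lrcorner\Psi=*(\nu_1\Psi)$ and $v^{2,0}\kappa=\nu_1\Psi$. Comparing the middle equation of (11) with (1) now yields
$$\mu=J(\pi_1-\nu_1),\qquad v^{1,1}=w_0\kappa-w_2 .$$

Finally, let $\tau'$ and $\tau''$ be the $(1,0)$ and $(0,1)$ parts of $\tau=(\tau_1,\tau_2,\tau_3)$. Since $|\theta_a|^2=2$ for each $a$,
$$16|\tau'|^2=|\eta^{1,2}|^2=4|\nu_1|^2+2|\nu_3|^2,\qquad 8|\tau''|^2=|v^{1,1}|^2=3|w_0|^2+|w_2|^2 .$$

**Step 3: the sum.** By Step 2, (6) and $d{*}\lambda=-d^*\lambda$, the four terms of (10) are
$$\begin{aligned}
(d\mu)\kappa^2&=d(\mu\kappa^2)-2\nu_1\mu\kappa^2&&=2d^*(\pi_1-\nu_1)+4\langle\pi_1,\nu_1\rangle-4|\nu_1|^2,\\
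2(d\operatorname{Re}\eta)\kappa&=2d(J\nu_1\,\kappa^2)-2(d\kappa)\operatorname{Re}\eta&&=4d^*\nu_1+4|\nu_1|^2-2|\nu_3|^2+18|w_0|^2,\\
6i\tau_p\bar\tau_p\kappa^2&=12(|\tau'|^2-|\tau''|^2)&&=3|\nu_1|^2+\tfrac32|\nu_3|^2-\tfrac92|w_0|^2-\tfrac32|w_2|^2,\\
-v\bar v\kappa&=-(\nu_1\Psi+N)\bar v&&=-4|\nu_1|^2-6|w_0|^2+|w_2|^2 .
\end{aligned}$$
Their sum is (3). ∎

## 5. The trace-free Ricci tensor

Let $h$ be a compactly supported trace-free symmetric tensor. Composing every argument of $\kappa$ and $\Psi$ with $e^{th}$ gives a family of SU(3)-structures with constant volume form. At $t=0$,
$$\dot\kappa=h\cdot\kappa,\qquad\dot\Psi=h\cdot\Psi,\qquad\dot g=2h.$$
Write $\simeq$ for equality of integrals over $M$. The divergence in (8) varies by the differential of a compactly supported form. So (5) and (8) give
$$\dot L\simeq-2\langle\mathrm{Ric},h\rangle. \tag{12}$$

The derivation $h\cdot$ is self-adjoint. It kills 6-forms, so it anticommutes with $*$. For any family of forms $\varphi$, measured in the varying metric,
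$$\big(\tfrac12|\varphi|^2\big)^{\displaystyle\cdot}=\langle\dot\varphi-h\cdot\varphi,\varphi\rangle. \tag{13}$$
Note also that $h\cdot\kappa=g((Jh+hJ)\,\cdot,\cdot)$.

### 5.1. Varying $\kappa$ with $\Psi$ fixed

Let $h\in S^2_+$ and put $b=\dot\kappa=2\iota(h)$. The map $\iota$ is the usual identification of trace-free Hermitian forms with $\Lambda^2_8$, and $\langle\mathrm{Ric},h\rangle=\langle\iota(\mathrm{Ric}^+),b\rangle$.

The map $e^{th}$ is complex linear with complex determinant 1. Hence $\Psi$ is fixed, and with it $J$, $\pi_1$ and $N$. Put $p=\pi_0\pi_2+\sigma_0\sigma_2$.

**The term $L_1$.** By (6), $L_1=J\pi_1\wedge d(\kappa^2)$. Hence
$$\dot L_1\simeq2\,dJ\pi_1\wedge\kappa\wedge b=-2\langle dJ\pi_1,b\rangle .$$

**The term $L_2$.** The derivation $h\cdot$ kills $\zeta$ and anticommutes with $\bigstar$. By (6) it therefore exchanges the orthogonal spaces $\Lambda^1\wedge\kappa$ and the primitive 3-forms. So
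$$\langle h\cdot d\kappa,d\kappa\rangle=2\langle h\cdot(\nu_1\wedge\kappa),\nu_3\rangle=2\langle\nu_1\wedge b,\nu_3\rangle,$$
and (13) gives
$$\dot L_2\simeq\langle-d^*d\kappa+2*(\nu_1\wedge J\nu_3),\,b\rangle .$$

**The term $L_3$.** For $\varphi\in\Lambda^2_8$, expanding $h\cdot(\varphi^2\wedge\kappa)=0$ gives $2\langle h\cdot\varphi,\varphi\rangle=\langle*(\varphi^2),b\rangle$. Since $*N=2w_0\kappa+w_2$,
$$\dot L_3=\langle h\cdot N,N\rangle=-\langle h\cdot{*N},*N\rangle=-\langle4p+\tfrac12*(\pi_2^2+\sigma_2^2),\,b\rangle .$$

**The term $L_4$.** By (2), $6\dot w_0=N\wedge b=\langle\pi_2,b\rangle+i\langle\sigma_2,b\rangle$. So $\dot L_4=6\langle p,b\rangle$.

As $b$ is an arbitrary compactly supported section of $\Lambda^2_8$, equation (12) gives
$$\boxed{\ \iota(\mathrm{Ric}^+)=E_1\Big(dJ\pi_1+\tfrac12d^*d\kappa-*(\nu_1\wedge J\nu_3)+\tfrac14*(\pi_2^2+\sigma_2^2)-p\Big).\ } \tag{14}$$

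For any real function $f$, (1) gives $E_1{*d}(f\Omega)=f\pi_2$ and $E_1{*d}(f\hat\Omega)=f\sigma_2$. Therefore
$$E_1\big(\tfrac12d^*\zeta-p\big)=\tfrac34p-p=E_1\big(-\tfrac14*d(\pi_0\Omega)+\tfrac14d^*(\sigma_0\Omega)\big).$$
Substituting $d\kappa=\zeta+\nu_1\wedge\kappa+\nu_3$ into (14) proves $\iota(\mathrm{Ric}^+)=E_1\phi_1$.

### 5.2. Varying $\Psi$ with $\kappa$ fixed

Let $h\in S^2_-$. Then $h\cdot\kappa=0$, so $\kappa$ and $\nu_1$ are fixed. The derivation $h\cdot$ exchanges $(1,0)$-forms and $(0,1)$-forms, and $\dot\Psi=\xi+i\hat\xi$ is primitive of type $(2,1)$. Thus $\xi=h\cdot\Omega\in\Lambda^3_{12}$ and $\hat\xi=-J\xi=-{*\xi}$. For every real 3-form $\rho$ it follows that
$$\xi\wedge\rho=-\langle J\rho,\xi\rangle,\qquad\hat\xi\wedge\rho=\langle\rho,\xi\rangle. \tag{15}$$

We need one more algebraic fact. For every real 2-tensor $A$,
$$\langle A\cdot\Omega,\xi\rangle=2\langle A,h\rangle;\qquad\text{in particular}\qquad\langle\lambda\wedge(\lambda'\lrcorner\Omega),\xi\rangle=2h(\lambda,\lambda'). \tag{16}$$
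Indeed, if $A$ commutes with $J$, then $A\cdot\Psi\in\mathbb C\Psi$ and both sides vanish. If $A$ anticommutes with $J$, write $A\cdot\theta_a=H_{ab}\bar\theta_b$. Then $|A\cdot\Omega|^2=4\sum|H_{ab}|^2=2|A|^2$, and (16) follows by polarization.

By (16), $\gamma$ is injective, hence an isomorphism of 12-dimensional spaces. Also, (12) becomes
$$\dot L\simeq-\tfrac12\langle\gamma(\mathrm{Ric}^-),\xi\rangle. \tag{17}$$
Put $m=\sigma_0\nu_3-\pi_0J\nu_3$.

**The term $L_1$.** The vector field $Y$ defined by $Y\lrcorner\kappa=-\nu_1$ is independent of $t$. By (7), $Y\lrcorner\hat\Omega=*(\nu_1\wedge\hat\Omega)$, so $L_1=2\,d\hat\Omega\wedge(Y\lrcorner\hat\Omega)$ for all $t$. Integrate by parts and use $Y\lrcorner(d\hat\Omega\wedge\hat\xi)=0$ to get
$$\dot L_1\simeq2\,\hat\xi\wedge\big(d(Y\lrcorner\hat\Omega)+Y\lrcorner\, d\hat\Omega\big)=2\langle\mathcal L_Y\hat\Omega,\xi\rangle .$$

**The term $L_2$.** The derivation $h\cdot$ preserves $\Lambda^1\wedge\kappa$ and its orthogonal complement, and $h\cdot\zeta=-\frac32(\pi_0J\xi+\sigma_0\xi)$. Hence
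$$\dot L_2=\langle h\cdot d\kappa,d\kappa\rangle=2h(\nu_1,\nu_1)-3\langle m,\xi\rangle+\langle h\cdot\nu_3,\nu_3\rangle .$$
Write $\nu_3=k\cdot\Omega$ with $k\in S^2_-$. The commutator $[h,k]$ commutes with $J$, so $[h,k]\cdot\Omega$ is orthogonal to $\nu_3$. Therefore
$$\langle h\cdot\nu_3,\nu_3\rangle=\langle k\cdot\xi,\nu_3\rangle=\langle k\cdot\nu_3,\xi\rangle.$$
Applying (16) with $k$ in place of $h$ gives
$$\Omega_{ijl}(\nu_3)_{ijr}=2\langle e^r\wedge(e_l\lrcorner\Omega),\nu_3\rangle=4k_{rl},$$
so $Q(\nu_3,\nu_3)=4\,k\cdot\nu_3$. Altogether,
$$\dot L_2=\langle\nu_1\wedge(\nu_1\lrcorner\Omega)-3m+\tfrac14Q(\nu_3,\nu_3),\,\xi\rangle .$$

**The term $L_3$.** We have $\dot N=d\dot\Psi-\pi_1\wedge\dot\Psi-\dot\pi_1\wedge\Psi$. The forms $\dot\pi_1\wedge\Psi$ and $h\cdot N$ have no $(2,2)$-part, so they are orthogonal to $N$. Put $D=d+\pi_1\wedge{}$. By (13), integration by parts and (15),
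$$\begin{aligned}
\dot L_3&=-\langle d\dot\Psi-\pi_1\wedge\dot\Psi,N\rangle\\
&\simeq-\xi\wedge D(2\pi_0\kappa+\pi_2)-\hat\xi\wedge D(2\sigma_0\kappa+\sigma_2)\\
&=\langle JD\pi_2-D\sigma_2-2m,\,\xi\rangle .
\end{aligned}$$

**The term $L_4$.** By (2) and (15), $6\dot w_0=\dot\Psi\wedge d\kappa=-\langle J\nu_3,\xi\rangle+i\langle\nu_3,\xi\rangle$. So $\dot L_4=6\langle m,\xi\rangle$.

As $\xi$ is an arbitrary compactly supported section of $\Lambda^3_{12}$, equation (17) gives
$$\boxed{\ \gamma(\mathrm{Ric}^-)=-2E_2\Big(2\mathcal L_Y\hat\Omega+JD\pi_2-D\sigma_2+m+\nu_1\wedge(\nu_1\lrcorner\Omega)+\tfrac14Q(\nu_3,\nu_3)\Big).\ } \tag{18}$$

### 5.3. The right side of (18) is $E_2\phi_2$

Formulas (3), (14) and (18) already determine the Ricci tensor. It remains to put (18) in the form used in [BV].

Write $\equiv$ for equality after applying $E_2$. This projection kills $\Omega$, $\hat\Omega$ and $\Lambda^1\wedge\kappa$, and it commutes with $J$ and $*$. In particular $\bigstar d\sigma_2\equiv-d\sigma_2$. Removing the Hodge stars from $\phi_2$ by (7), we obtain
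$$\begin{aligned}
-\tfrac12\phi_2\equiv{}&m+\tfrac14Q(\nu_3,\nu_3)+Jd\pi_2-d\sigma_2-J\nu_1\wedge\big((J\nu_1)\lrcorner\Omega\big)\\
&+2\big[d(\nu_1\lrcorner\Omega)+\sigma_2\wedge\nu_1-\nu_1\wedge(\pi_1\lrcorner\Omega)\big]\\
&+\big[d(\pi_1\lrcorner\Omega)-Jd(\pi_1\lrcorner\hat\Omega)+2\pi_2\wedge J\pi_1\big].
\end{aligned}$$

By (16), $E_2(\lambda\wedge(\lambda'\lrcorner\Omega))$ is symmetric in $\lambda,\lambda'$ and changes sign when $J$ is applied to both. So
$$-J\nu_1\wedge\big((J\nu_1)\lrcorner\Omega\big)\equiv\nu_1\wedge(\nu_1\lrcorner\Omega).$$
The same symmetry shows that the first bracket is $\equiv\mathcal L_Y\hat\Omega$, because (7) and (1) give
$$Y\lrcorner\hat\Omega=\nu_1\lrcorner\Omega,\qquad Y\lrcorner\, d\hat\Omega\equiv\sigma_2\wedge\nu_1-\pi_1\wedge(\nu_1\lrcorner\Omega).$$

For the second bracket, let $X$ be the metric dual of $\pi_1$. The form
$$\chi=d(X\lrcorner\Psi)+X\lrcorner N=\mathcal L_X\Psi-X\lrcorner(\pi_1\wedge\Psi)$$
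has type $(3,0)+(2,1)$, so $\operatorname{Re}\chi\equiv J\operatorname{Im}\chi$. Since $X\lrcorner N\equiv w_2\wedge J\pi_1$, this says
$$d(\pi_1\lrcorner\Omega)+\pi_2\wedge J\pi_1\equiv Jd(\pi_1\lrcorner\hat\Omega)-\sigma_2\wedge\pi_1 .$$
Hence the second bracket is $\equiv J(\pi_1\wedge\pi_2)-\pi_1\wedge\sigma_2$. Added to $Jd\pi_2-d\sigma_2$, it gives $JD\pi_2-D\sigma_2$.

Comparison with (18) yields $\gamma(\mathrm{Ric}^-)=E_2\phi_2$. Together with §5.1, this proves (4). ∎

## 6. The applications

The two applications in [BV] follow at once.

**Corollary** ([BV, Corollaries 3.5 and 4.1]).

1. *If $d\kappa=0$ and $\pi_1=0$, then $s\le0$, and $s$ vanishes identically if and only if the structure is torsion-free.*
2. *If $d\kappa=0$ and $d\Omega=0$, then the metric is Einstein if and only if the structure is torsion-free.*

*Proof.* In the first case only $\pi_2$ and $\sigma_2$ can be nonzero, and (3) reads $s=-\frac12(|\pi_2|^2+|\sigma_2|^2)$.

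In the second case only $\sigma_2$ can be nonzero. At a given point, diagonalize it as $\sigma_2=xe^{12}+ye^{34}+ze^{56}$ with $x+y+z=0$. If the metric is Einstein, (14) gives $E_1{*}(\sigma_2^2)=0$, so $xy=yz=zx=:q$. Then $q^3=(xyz)^2\ge0$, while $x^2+y^2+z^2=-6q$. Hence $\sigma_2=0$. The converse follows from (3) and (4). ∎
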